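\documentclass[11pt,leqno]{article}
\usepackage[margin=20truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\title{On freely infinitely divisible Pearson and Meixner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an operator monotone change of variable in the density of a measure preserves free infinite divisibility, and that this property characterizes operator monotone functions. Combining this with an obstruction at the edge of the support, we determine which Pearson distributions are freely infinitely divisible. This proves a conjecture of Hasebe on beta distributions, and shows that every Student distribution is freely infinitely divisible. We also determine which Pearson distributions are freely selfdecomposable. Lastly, every symmetric Meixner distribution is shown to be freely selfdecomposable, which answers a question of Bo\.zejko and Hasebe in a stronger form.
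\end{abstract}

\section{Introduction}

A probability measure on $\R$ is \emph{freely infinitely divisible} (FID) if it has roots of all orders for the free convolution $\boxplus$. It is \emph{freely selfdecomposable} (FSD) if, for each $c\in(0,1)$, its dilation by $c$ is one of its $\boxplus$-factors. The Bercovici--Pata bijection \cite{BP99,BNT02} matches these two classes with their classical counterparts. It does not help to decide whether a given density belongs to them, since that depends on the inverse of a Cauchy transform, which is rarely explicit.

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} discovered that the normal distribution is FID. This raised the same question for the other classical families, above all for the Pearson system: the beta, beta prime, gamma, inverse gamma and type IV distributions, the last of which include Student's. Hasebe \cite{Has14} decided it for many parameters. He proved that the beta distribution $\beta_{p,q}$ is FID if $p,q\ge\frac32$, or if $\min\{p,q\}\le\frac12$ and $p+q\ge2$. He also proved that it is not FID if $p,q\le1$, or if a parameter lies in a certain union of subintervals of $(\frac12,\frac32)$, and he conjectured that all of $(\frac12,\frac32)$ is excluded. His results leave the same gaps in this interval for gamma and beta prime distributions. For the Student density $C(1+x^2)^{-q}$ they leave open the intervals $2n<q<2n+\frac14$, $n\ge1$. Recently Yu \cite{Yu26} excluded further beta distributions by Hankel determinants, without reaching a classification. Less is known about free selfdecomposability: apart from cases with explicit transforms, the only Pearson example that we know of is the normal distribution \cite{HST19}.

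For the Meixner densities $C|\Gamma(t+ix)|^2$, Bo\.zejko and Hasebe \cite{BH13} proved free infinite divisibility when $t\le\frac12$ and posed the case $t>\frac12$ as an open problem.

Our approach to selfdecomposability comes from the work of Hasebe, Noba, Sakuma and Ueda \cite{HNSU} on Boolean convolution. They read the L\'evy density off the boundary values of the reciprocal Cauchy transform $F_\mu$. They show that its monotonicity forces $\mu$ to be regular, and they verify this monotonicity for the normal distribution from a first-order differential equation. We carry out these steps for $F_\mu^{-1}$. (For the normal distribution, the differential equation was applied to $F_\mu^{-1}$ in \cite{BBLS11,HST19,HU23}.) The additional difficulty is that $F_\mu^{-1}$ must first be shown to exist on the whole half-plane.

In this paper we settle the Pearson and symmetric Meixner families for both properties. Section 2 collects the analytic tools. In Section 3 we prove a general theorem: if $f$ is the density of an FID measure and $h$ is operator monotone, then $f\circ h^{-1}$ is again such a density, provided that it is integrable. Many classical densities, the normal one included, arise in this way from the semicircle. We also rule out edge exponents strictly between $-\frac12$ and $\frac12$. Section 4 contains the classification of Pearson distributions. For instance, $\beta_{p,q}$ is FID exactly when $p,q\notin(\frac12,\frac32)$ and $\max\{p,q\}\ge\frac32$, it is FSD exactly when $p,q\ge\frac32$, and all type IV distributions are FSD. In Section 5 we show that the symmetric Meixner distributions are FSD for all $t>0$.

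\section{Preliminaries}

\subsection{Free infinite divisibility and analytic tools}

Let $\C^\pm$ be the open upper and lower half-planes. For a finite positive measure $\mu\ne0$ on $\R$ put
\[
G_\mu(z)=\int_\R\frac{\mu(\dd x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C\setminus\R .
\]
Values at real points are limits from $\C^+$. By \cite[Theorem 5.10]{BV93}, a probability measure $\mu$ is FID if and only if there is an analytic function $H_\mu$ on $\C^+$ with $H_\mu(F_\mu(z))=z$ and $\Im H_\mu(z)\le\Im z$. In that case
\[
H_\mu(z)=z+b+\int_\R\frac{1+tz}{z-t}\,\tau(\dd t)
\]
for some $b\in\R$ and a finite positive measure $\tau$, so that
\begin{equation}\label{eq:ImH}
\frac{\Im H_\mu(x+iy)}{y}=1-\int_\R\frac{1+t^2}{(x-t)^2+y^2}\,\tau(\dd t).
\end{equation}
The FID class is closed under affine maps, free convolution and weak limits (see \cite{BNT02}). We call a finite measure FID if its normalization is FID. The next reformulation is essentially contained in \cite{BB05}.

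\begin{lem}\label{lem:Z}
A finite positive measure $\mu\neq0$ is FID if and only if there is an analytic function $Z_\mu$ on $\C^-$ such that
\begin{itemize}
\item[\rm(Z1)] $Z_\mu(G_\mu(z))=z$ for all $z\in\C^+$;
\item[\rm(Z2)] $G_\mu(Z_\mu(w))=w$ whenever $Z_\mu(w)\in\C^+$.
\end{itemize}
In that case $Z_\mu(w)=H_{\mu/c}(c/w)$, where $c=\mu(\R)$, and moreover
\begin{itemize}
\item[\rm(Z3)] if $Z_\mu(w)=x\in\R$ and $G_\mu|_{\C^+}$ has a limit at $x$, then $G_\mu(x)=w$ and $Z_\mu'(w)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $c=1$. Suppose that $\mu$ is FID. The expression \eqref{eq:ImH} is non-decreasing in $y$ and tends to $1$ as $y\to\infty$, uniformly for bounded $x$. Hence $\{\Im H_\mu>0\}$ is connected. The identity $F_\mu\circ H_\mu={\rm id}$ holds on its open subset $F_\mu(\C^+)$, and so on all of it. Thus $H_\mu(1/w)$ satisfies (Z1) and (Z2).

Conversely, put $H(z)=Z_\mu(1/z)$. If $\Im H(z)>0$, then $\Im z=\Im F_\mu(H(z))\ge\Im H(z)$. Otherwise $\Im z\ge\Im H(z)$ trivially. So $\mu$ is FID.

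In (Z3), the open mapping theorem shows that $w$ is a limit of points of $Z_\mu^{-1}(\C^+)$, and (Z2) gives $G_\mu(x)=w$. If $Z_\mu'(w)=0$, points of $\C^+$ near $x$ would have several preimages, contrary to (Z2).
\end{proof}

\subsection{Free selfdecomposability and boundary values}

The \emph{free L\'evy measure} of an FID probability measure $\mu$ is $(1+t^2)t^{-2}\tau(\dd t)$ on $\R\setminus\{0\}$. The measure $\mu$ is FSD if and only if it is FID and its free L\'evy measure has the form $|x|^{-1}k_\mu(x)\,\dd x$, with $k_\mu$ non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$; see \cite{BNT02,HT16}.

As in \cite[Section 3.1]{HNSU}, we test this by Stieltjes inversion \cite[Theorem F.6]{Sch12}. The singular part of $\tau$ is carried by the set of $x$ at which $-\Im H_\mu(x+i\epsilon)\to\infty$ as $\epsilon\downarrow0$, and the absolutely continuous part is given by
\begin{equation}\label{eq:k}
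k_\mu(x)=-\frac1{\pi|x|}\lim_{\epsilon\downarrow0}\Im H_\mu(x+i\epsilon)\qquad\text{for a.e. }x.
\end{equation}
The following regularity property is known (cf.\ \cite{HT16}). We prove it by the argument that \cite{HNSU} uses to exclude an atom at the origin.

\begin{lem}\label{lem:bounded}
An FSD distribution other than a point mass has a bounded density.
\end{lem}

\begin{proof}
Since $\tau\ne0$, either $\tau(\{0\})>0$ or $k_\mu$ has a positive lower bound on an interval adjacent to $0$. Therefore
\[
\int_\R\frac{1+t^2}{t^2+\epsilon^2}\,\tau(\dd t)=\frac{\tau(\{0\})}{\epsilon^2}+\int_\R\frac{|t|k_\mu(t)}{t^2+\epsilon^2}\,\dd t\to\infty\qquad(\epsilon\downarrow0).
\]
So there are $\epsilon,\delta>0$ such that \eqref{eq:ImH} is negative for $|x|<\delta$ and $y=\epsilon$, hence also for $|x|<\delta$ and $0<y\le\epsilon$. The set $F_\mu(\C^+)$ avoids this rectangle, so $G_\mu$ is bounded.
\end{proof}

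\subsection{Operator monotone functions}

Let $I$ be an open interval and $\Delta_I=\C^+\cup I\cup\C^-$. Operator monotone functions are assumed to be non-constant. By Loewner's theorem \cite{Don74}, $h\colon I\to\R$ is operator monotone if and only if it extends analytically to $\Delta_I$ with $h(\C^\pm)\subset\C^\pm$. The class is closed under composition and under $h\mapsto-h(-\,\cdot\,)$. The Nevanlinna representation shows that $h'$ is positive and convex on $I$.

For a measure $\mu$ concentrated on $I$, let $T_h\mu$ be the push-forward of $h'(x)\mu(\dd x)$ under $h$. Then $T_{g\circ h}=T_gT_h$. If $\mu$ has density $f$, then $T_h\mu$ has density $f\circ h^{-1}$ on $h(I)$.

\begin{lem}\label{lem:B}
Let $h$ be operator monotone on $I$ and let $\mu$ be a finite positive measure with compact support in $I$. Then $B=G_\mu-G_{T_h\mu}\circ h$ extends analytically to $\Delta_I$, is real on $I$, and satisfies $\Im B\le0$ on $\C^-$.
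\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:B}
B(z)=\int_I\left(\frac{h'(x)}{h(x)-h(z)}-\frac1{x-z}\right)\mu(\dd x).
\end{equation}
On $\Delta_I\times I$ the denominators vanish only for $z=x$, where the poles cancel. This gives the extension, which is real on $I$. The function $z\mapsto h'(x)/(h(x)-h(z))$ maps $\C^+$ into itself, and $1/(x-z)$ is the contribution of the atom at $x$ to its Nevanlinna representation. So the integrand has non-negative imaginary part on $\C^+$, and by reflection non-positive imaginary part on $\C^-$.
\end{proof}

\section{Freely infinitely divisible distributions under changes of variable}

\subsection{Invariance under operator monotone functions}

\begin{thm}\label{thm:main}
Let $h$ be operator monotone on an open interval $I$. If $\mu$ is an FID measure concentrated on $I$ and $\int h'\,\dd\mu<\infty$, then $T_h\mu$ is FID.
\end{thm}

In \cite{BH13,Has14,Has16}, particular Cauchy transforms are inverted by continuing them through the support up to a barrier on which their values leave $\C^-$. The proof below follows that idea, on a Riemann surface built from $Z_\mu$.

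\begin{proof}
\emph{Step 1: reductions.} If $I=\R$, then $h$ is affine and there is nothing to prove. If $I$ is a half-line, we may assume $I=(0,\infty)$. For $g(x)=-1/(x+1)$ a direct calculation gives $G_{T_g\mu}(g(z))=G_\mu(z)-G_\mu(-1)$. By (Z3), $Z_\mu$ omits the value $-1$. Hence $w\mapsto g(Z_\mu(w+G_\mu(-1)))$ is analytic on $\C^-$. It satisfies (Z1) and (Z2) for $T_g\mu$, because $g$ is an automorphism of $\C^+$. Since $T_h=T_{h\circ g^{-1}}T_g$ and $g(I)$ is bounded, it suffices to treat $I=(-1,1)$.

Let $\mu_r$ be the dilation of $\mu$ by $r\in(0,1)$. Convexity gives $h'(rx)\le h'(0)+h'(x)$, so $T_h\mu_r\to T_h\mu$ weakly as $r\uparrow1$. We may thus assume that $\mu$ has compact support in $I$. We then approximate $\mu$ by its free convolutions with centred semicircle laws of small variance. These are FID and supported in a fixed compact subset of $I$, and their Cauchy transforms are continuous on $\C^+\cup\R$ by \cite{Bia97}. So we may also assume that $G_\mu$ is continuous on $\C^+\cup\R$.

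Write $\nu=T_h\mu$ and $Z=Z_\mu$, and let $B$ be as in Lemma \ref{lem:B}. Since $h$ is conformal near each point of $I$, the relation $G_\nu\circ h=G_\mu-B$ shows that $G_\nu$ is also continuous on $\C^+\cup\R$. Choose $M$ with $|G_\mu|,|G_\nu|\le M$. Then $|B|\le2M$ on $\Delta_I$.

\emph{Step 2: the surface.} Put
\[
J=\{x\in\R:\Im G_\mu(x)<0\},\qquad E=\{w\in\C^-:\Im Z(w)\le0\},\qquad \Gamma=\{w\in\C^-:Z(w)\in\R\}.
\]
The set $J$ is open and contained in $I$, and $h(J)=\{x\in\R:\Im G_\nu(x)<0\}$. By (Z1) and (Z3), $Z$ maps $\Gamma$ homeomorphically onto $J$, and $Z'\ne0$ on $\Gamma$. In particular $Z(E)\subset\Delta_I$.

Let $X$ be obtained from the disjoint union of $P=\C^+\cup h(J)$ and $E$ by identifying each $w\in\Gamma$ with $h(Z(w))\in h(J)$. The identification is a homeomorphism between closed subsets, so $X$ is Hausdorff. Define $\Psi,\Phi\colon X\to\C$ by
\[
\Psi(z)=z,\quad \Phi(z)=G_\nu(z)\quad(z\in P);\qquad
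\Psi(w)=h(Z(w)),\quad \Phi(w)=w-B(Z(w))\quad(w\in E).
\]
Each point of $\Gamma$ has a neighbourhood $N\subset\C^-$ that $h\circ Z$ maps conformally onto a small disc centred in $h(J)$. The set $N\setminus E$ goes onto the upper half of this disc, which lies in $P$. This identifies $N$ with an open subset of $X$. With these charts, and the obvious ones on $\C^+$ and $E\setminus\Gamma$, the space $X$ is a Riemann surface, possibly disconnected, and $\Psi$ is analytic. For $w\in N\setminus E$, (Z2) gives
\[
G_\nu(h(Z(w)))=G_\mu(Z(w))-B(Z(w))=w-B(Z(w)).
\]
Hence $\Phi$ is well defined and analytic too.

\emph{Step 3: the degree.} Let $X_0=\Phi^{-1}(\C^-)$. We claim that $\Phi\colon X_0\to\C^-$ is proper. Let $K\subset\C^-$ be compact. Its preimage in $P$ equals $\{z\in\C^+\cup\R:G_\nu(z)\in K\}$, which is compact because $G_\nu$ vanishes at infinity. For $w\in E$, Lemma \ref{lem:B} gives
\[
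\Im w\le\Im\Phi(w),\qquad |w-\Phi(w)|\le2M.
\]
So the preimage of $K$ in $E$ is bounded, stays away from $\R$ and is closed in $\C^-$. It is therefore compact, and the claim follows.

One component of $X_0$ contains $P$. Any other is an open subset of $E\setminus\Gamma$, hence not compact. By properness $\Phi$ is non-constant on each component, and it maps each of them onto $\C^-$ with a finite degree.

We count the preimages of $\omega=-5Mi$. There are none in $P$, and those in $E$ lie in the disc $D=\{|w-\omega|\le3M\}\subset\C^-$. On $D$ we have $|w|>M$, so $\Im Z(w)<0$ by (Z2) and (Z3). By Rouch\'e's theorem, $w-\omega-B(Z(w))$ has exactly one zero in $D$, counted with multiplicity. Thus $\Phi\colon X_0\to\C^-$ is biholomorphic.

The function $Z_\nu=\Psi\circ\Phi^{-1}$ is analytic on $\C^-$ and satisfies (Z1). Since $\Im\Psi\le0$ on $E$, it also satisfies (Z2). By Lemma \ref{lem:Z}, $\nu$ is FID.
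\end{proof}

Semicircle laws alone show that no other analytic change of variable has this property.

\begin{prop}
Let $h$ be real analytic on $I$ with $h'>0$. If $T_h\mu$ is FID for every semicircle law $\mu$ with support in $I$, then $h$ is operator monotone.
\end{prop}

\begin{proof}
We may assume that $0\in I$ and that $h$ is univalent on $\{|z|<2\rho\}$. Let $\mu_v$ be the centred semicircle law of small variance $v$, so that $Z_{\mu_v}(w)=vw+1/w$. Let $\nu_v=T_h\mu_v$, and define $B_v$ by \eqref{eq:B} with $\mu=\mu_v$. There is $M\ge2/\rho$, independent of $v$, such that $B_v$ is analytic and bounded by $M$ on $\{|z|<\rho\}$. On the convex set $\{\Im w<-M,\ |w|<\rho/(2v)\}$ both sides of
\[
Z_{\nu_v}\bigl(w-B_v(vw+1/w)\bigr)=h(vw+1/w)
\]
are analytic. They agree for $|w|<v^{-1/2}$ by (Z1) and (Z2), hence everywhere.

The functions $R_v(\zeta)=Z_{\nu_v}(\zeta/v)-v\,\nu_v(\R)/\zeta$ have non-positive imaginary part on $\C^-$, so they form a normal family. Taking $w=\zeta/v$ above gives $R_v(\zeta+O(v))\to h(\zeta)$ as $v\downarrow0$, for $\zeta\in\C^-$ with $|\zeta|<\rho/2$. A subsequential limit of $R_v$ therefore continues $h$ analytically to $\C^-$, with values in $\C^-$. Reflection completes the proof.
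\end{proof}

\subsection{Densities of semicircular and free Poisson type}

\begin{defn}
A positive function $f$ on an open interval $I$ is of \emph{semicircular type} if $f(h(s))=C\sqrt{1-s^2}$ for some $C>0$ and some operator monotone bijection $h\colon(-1,1)\to I$. It is of \emph{free Poisson type} if $1/f^2$ is a bijection $I\to(0,\infty)$ with an operator monotone inverse.
\end{defn}

Both types pass from $f$ to $f\circ g^{-1}$ when $g$ is operator monotone. The first also passes to $f(-\,\cdot\,)$.

\begin{cor}\label{cor:type}
A probability density of either type is the density of an FID distribution.
\end{cor}

\begin{proof}
For the first type apply Theorem \ref{thm:main} to the semicircle law. For the second, let $h(s)$ be the inverse of $1/f^2$ evaluated at $s/(1-s)$. Then $h$ is operator monotone on $(0,1)$, and $f(h(s))=\sqrt{(1-s)/s}$ is a multiple of a free Poisson density.
\end{proof}

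The next two lemmas recognize these types. Both use the Noshiro--Warschawski theorem: an analytic function on $\C^+$ whose derivative takes values in $\C^+$, or in $\C^-$, is univalent.

\begin{lem}\label{lem:V}
Let $V$ be analytic on $\Delta_I$ and real on $I$, with $\Im V'>0$ on $\C^+$ and $V\to+\infty$ at both ends of $I$. Suppose that $|\Im\lambda|\ge\pi/2$ whenever $\lambda\in\C$ is the limit of $V(z_n)$ for a sequence $z_n\in\C^+$ tending to a point of $(\R\cup\{\infty\})\setminus I$. Then $e^{-V}$ is of semicircular type.
\end{lem}

\begin{proof}
We have $V''>0$ on $I$, so $V$ has a unique minimum point $m$. We may assume $V(m)=0$. By hypothesis, the boundary of $V(\C^+)$ does not meet the domain
\[
\Sigma=\{\lambda:|\Im\lambda|<\pi/2\}\setminus[0,\infty).
\]
Since $V(m+i\epsilon)\in\Sigma$ for small $\epsilon>0$, it follows that $\Sigma\subset V(\C^+)$. The map $s\mapsto-\frac12\log(1-s^2)$ sends $\C^+$ into $\Sigma$. As $V$ is univalent on $\C^+$, there is a unique map $h\colon\C^+\to\C^+$ with $V(h(s))=-\frac12\log(1-s^2)$, and it is analytic.

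The function $\operatorname{sgn}(x-m)\sqrt{1-e^{-2V(x)}}$ is a real analytic bijection $I\to(-1,1)$ with positive derivative. Just above $(-1,1)$ its inverse takes values in $\C^+$ and solves the same equation, so it coincides with $h$. This inverse is the required operator monotone function.
\end{proof}

\begin{lem}[Uchiyama \cite{Uch00}]\label{lem:U}
Let $u(t)=C\prod_{k=1}^n(t+a_k)^{c_k}$ on $(-a_1,\infty)$, where $C>0$, $a_1<\dots<a_n$, $c_1\ge1$ and $c_k\ge0$. Then $u^{-1}$ is operator monotone on $(0,\infty)$.
\end{lem}

\begin{proof}
The function $L=\log C+\sum c_k\log(t+a_k)$ is univalent on $\C^+$. Its finite boundary limits have imaginary part in $\{0\}\cup[\pi,\infty)$. As above, $L(\C^+)$ contains the strip $0<\Im\lambda<\pi$. Hence $L^{-1}(\log s)$ continues $u^{-1}$ to a self-map of $\C^+$.
\end{proof}

\begin{ex}\label{ex:type}
Let $a,b,q\ge\frac12$ and $\theta\in\R$. The following functions are of semicircular type.

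(1) $e^{-x^2/2}$ on $\R$, $x^ae^{-x}$ on $(0,\infty)$, and $x^a(1-x)^b$ on $(0,1)$. In each case $V=-\log f$ has $\Im V'>0$ on $\C^+$, and $|V|\to\infty$ at infinity and at the finite endpoints. On the remaining half-lines $\Im V$ equals $-a\pi$ or $b\pi$. So Lemma \ref{lem:V} applies.

(2) $f(x)=(1+x^2)^{-q}e^{\theta\arctan x}$ on $\R$. The tangent is operator monotone on $(-\frac\pi2,\frac\pi2)$, so it suffices to treat $f(\tan z)=e^{-V(z)}$, where
\[
V(z)=-2q\log\cos z-\theta z=(2qi-\theta)z-2q\log\frac{1+e^{2iz}}2 .
\]
Here $V'(z)=2q\tan z-\theta$ maps $\C^+$ into itself. The last logarithm has bounded imaginary part on $\C^+$ and is bounded for $\Im z\ge1$. Hence $|V|\to\infty$ at infinity, as it does at the zeros of the cosine. On $(n\pi-\frac\pi2,n\pi+\frac\pi2)$ we have $\Im V=2qn\pi$. Again Lemma \ref{lem:V} applies.

(3) $\exp(ax-e^x)$ and $e^{ax}(1+e^x)^{-a-b}$ on $\R$. These come from (1) through the operator monotone functions $\log x$ and $\log(x/(1-x))$. In particular the Gumbel distribution is FID.
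\end{ex}

\begin{cor}\label{cor:product}
Let $0<b_1<b_2<\cdots$ and $q_k>0$ be finite or infinite sequences with $q_1\ge\frac12$, $\sum q_k>\frac12$ and $\sum q_kb_k^{-2}<\infty$. Then the distribution with density proportional to
\[
f(x)=\prod_k(1+x^2/b_k^2)^{-q_k}
\]
is FID.
\end{cor}

\begin{proof}
By dominated convergence we may assume that the product is finite. Then $f(x)^{-2}=u(x^2)$ with $u$ as in Lemma \ref{lem:U}. The function $\chi(s)=u^{-1}(1/(1-s))$ is operator monotone on $(-\infty,1)$ and vanishes at $0$, so it maps $\C\setminus[0,\infty)$ into itself. For $s\in\C^+$ let $h(s)$ be the square root of $\chi(s^2)$ lying in $\C^+$. This continues the real analytic increasing bijection $s\sqrt{\chi(s^2)/s^2}$ of $(-1,1)$ onto $\R$, and $f(h(s))=\sqrt{1-s^2}$. So $f$ is of semicircular type.
\end{proof}

\subsection{An obstruction at the edge of the support}

Hasebe \cite[Section 5]{Has14} used the local expansion below to contradict $\Im H_\mu(z)\le\Im z$, which succeeds for some of the exponents. Property (Z3) reaches all of them.

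\begin{prop}\label{prop:edge}
Suppose that near $0$ the measure $\mu$ equals $x^\alpha g(x)\mathbf 1_{(0,\infty)}(x)\,\dd x$, where $|\alpha|<\frac12$ and $g$ is analytic near $0$ with $g(0)>0$. Then $\mu$ is not FID.
\end{prop}

\begin{proof}
Let $S(z)=\pi(-z)^\alpha/\sin\pi\alpha$ if $\alpha\ne0$, and $S(z)=\log(-z)$ if $\alpha=0$. Then $\int_0^\delta x^\alpha(z-x)^{-1}\dd x-S(z)$ is analytic for $|z|<\delta$. For $\alpha=0$ this is explicit. For $\alpha<0$ it holds because the integral over $(0,\infty)$ equals $S(z)$. The case $\alpha>0$ reduces to the exponent $\alpha-1$ by $x/(z-x)=z/(z-x)-1$. Since $(g(x)-g(z))/(z-x)$ is analytic, we get
\[
G_\mu(z)=g(z)S(z)+R(z)
\]
for small $z\in\C^+$, with $R$ analytic near $0$ and real on the real axis.

Put $z=-re^{-i\phi}$, which lies in $\C^+$ for $0<\phi<\pi$. The right-hand side continues to a real analytic function $w(\phi)$ on $\R$. As $r\downarrow0$,
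\[
\Im w(\phi)=-\pi g(0)\,r^\alpha\,\frac{\sin\alpha\phi}{\sin\alpha\pi}+o(r^\alpha)
\]
uniformly on $[\frac\pi2,2\pi]$, where the quotient means $\phi/\pi$ if $\alpha=0$. The quotient is positive on this interval because $|\alpha|<\frac12$. So for small $r$ we have $w(\phi)\in\C^-$ on $[\frac\pi2,2\pi]$.

Suppose that $\mu$ is FID. By (Z1), $Z_\mu(w(\phi))=-re^{-i\phi}$ on $[\frac\pi2,\pi)$, and by analyticity on $[\frac\pi2,2\pi]$. Now (Z3) gives $w(2\pi)=G_\mu(-r)$. This number is real, a contradiction.
\end{proof}

\section{Free infinite divisibility and selfdecomposability for Pearson distributions}

Up to affine maps, the Pearson system consists of the following distributions. Normalizing constants are omitted.
\[
\begin{array}{llll}
\text{beta} & \beta_{p,q} & x^{p-1}(1-x)^{q-1}\ \text{ on }(0,1), & p,q>0,\\
\text{beta prime} & \beta'_{p,q} & x^{p-1}(1+x)^{-p-q}\ \text{ on }(0,\infty), & p,q>0,\\
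\text{gamma} & \gamma_p & x^{p-1}e^{-x}\ \text{ on }(0,\infty), & p>0,\\
\text{inverse gamma} & \gamma_p^{-1} & x^{-p-1}e^{-1/x}\ \text{ on }(0,\infty), & p>0,\\
\text{type IV} & \mathbf t_{q,\theta} & (1+x^2)^{-q}e^{\theta\arctan x}\ \text{ on }\R, & q>\frac12,\ \theta\in\R,\\
\text{normal} & N(0,1) & e^{-x^2/2}\ \text{ on }\R. &
\end{array}
\]
The Student distributions correspond to $\theta=0$.

\begin{thm}\label{thm:FID}
\begin{enumerate}
\item[\rm(1)] $\beta_{p,q}$ is FID if and only if $p,q\notin(\frac12,\frac32)$ and $\max\{p,q\}\ge\frac32$.
\item[\rm(2)] Each of $\beta'_{p,q}$ and $\gamma_p$ is FID if and only if $p\notin(\frac12,\frac32)$.
\item[\rm(3)] $\gamma_p^{-1}$, $\mathbf t_{q,\theta}$ and $N(0,1)$ are FID for all parameters.
\end{enumerate}
\end{thm}

Besides the cases recalled in the Introduction, sufficiency in (2) and the case of $\gamma_p^{-1}$ are due to Hasebe \cite{Has14}. The proof treats the old and new positive cases together.

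\begin{proof}
Proposition \ref{prop:edge} excludes $p\in(\frac12,\frac32)$ in (1) and (2), and by reflection $q\in(\frac12,\frac32)$ in (1). By \cite[Theorem 1.2(2)]{Has14}, $\beta_{p,q}$ is not FID when $p,q\le1$. This proves necessity.

For sufficiency we use Corollary \ref{cor:type}. Example \ref{ex:type} covers $N(0,1)$, $\mathbf t_{q,\theta}$, $\gamma_p$ with $p\ge\frac32$, and $\beta_{p,q}$ with $p,q\ge\frac32$. The operator monotone substitutions $x=s/(1-s)$ and $x=-1/s$ turn the densities of $\beta'_{p,q}$ and $\gamma_p^{-1}$ into $s^{p-1}(1-s)^{q+1}$ and $(-s)^{p+1}e^s$. So it also covers $\beta'_{p,q}$ with $p\ge\frac32$, and every $\gamma_p^{-1}$.

Now let $p\le\frac12$ and $a=2-2p\ge1$. For $\beta'_{p,q}$ we have $f(x)^{-2}=x^a(1+x)^{2p+2q}$, so $f$ is of free Poisson type by Lemma \ref{lem:U}. The distribution $\gamma_p$ is a weak limit of dilations of $\beta'_{p,q}$ as $q\to\infty$. For $\beta_{p,q}$ with $q\ge\frac32$, put $b=2q-2\ge1$ and $x=t/(1+t)$. Then
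\[
f(x)^{-2}=v(t):=t^a(1+t)^{b-a}.
\]
If $b\ge a$, then $v^{-1}$ is operator monotone by Lemma \ref{lem:U}. If $b<a$, then $v(t)=1/u(1/t)$ with $u(t)=t^b(1+t)^{a-b}$, so $v^{-1}(s)=1/u^{-1}(1/s)$ is again operator monotone. In both cases $f$ is of free Poisson type. The case $q\le\frac12$, $p\ge\frac32$ follows by reflection.
\end{proof}

Now that $H_\mu$ is known to exist, we can study the function $k_\mu$ through a differential equation.

\begin{thm}\label{thm:FSD}
\begin{enumerate}
\item[\rm(1)] $\beta_{p,q}$ is FSD if and only if $p,q\ge\frac32$.
\item[\rm(2)] Each of $\beta'_{p,q}$ and $\gamma_p$ is FSD if and only if $p\ge\frac32$.
\item[\rm(3)] $\gamma_p^{-1}$, $\mathbf t_{q,\theta}$ and $N(0,1)$ are FSD for all parameters.
\end{enumerate}
\end{thm}

\begin{proof}
The FID Pearson distributions missing from this list have unbounded densities, so Lemma \ref{lem:bounded} gives necessity.

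Let $\mu$ be on the list, with density $f$ on the interval $I$. Then $f'/f=-(x-m)/\sigma(x)$ for some $m\in I$, where $\sigma(x)=\sigma_2x^2+\sigma_1x+\sigma_0$ is, in the order of the table,
\[
\frac{x(1-x)}{p+q-2},\qquad\frac{x(1+x)}{q+1},\qquad x,\qquad\frac{x^2}{p+1},\qquad\frac{1+x^2}{2q},\qquad 1.
\]
In each case $\sigma>0$ on $I$, $\sigma$ vanishes at the finite endpoints, and $c:=1-\sigma_2>0$. Both $f$ and $xf$ vanish at the ends of $I$. With $G=G_\mu$, integration by parts gives
\begin{equation}\label{eq:ODEG}
\sigma(z)G'(z)+(z-m)G(z)=1+\int_I\frac{\sigma(z)-\sigma(x)}{z-x}f'(x)\,\dd x=c.
\end{equation}
Put $A(\zeta)=m+c\zeta$. By the identity theorem, $H=H_\mu$ satisfies
\begin{equation}\label{eq:ODEH}
\zeta\,\bigl(A(\zeta)-H(\zeta)\bigr)H'(\zeta)=-\sigma(H(\zeta)),\qquad\zeta\in\C^+.
\end{equation}
Where $H\ne A$, this can be written as
\begin{equation}\label{eq:ODEH2}
\zeta H'-H=-cH-\frac{\sigma(A)}{A-H}+\sigma_2A+\sigma_1 .
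\end{equation}

\emph{Absolute continuity.} Fix $x\ne0$. Near $x$, \eqref{eq:ODEH2} gives $|H'|\le C|H|$ whenever $|H|$ is large. Hence $|H(x+i\epsilon)|$ cannot tend to infinity as $\epsilon\downarrow0$. So the free L\'evy measure has no singular part.

\emph{An equation for $k_\mu$.} Let $U$ be the set of $x\ne0$ at which $H(x+i\epsilon)$ has a finite non-real limit $H(x)$. By Fatou's theorem, $k_\mu=0$ a.e.\ outside $U$. Equation \eqref{eq:ODEH2} is regular at every point $(\zeta,H)$ with $\zeta\in\R\setminus\{0\}$ and $H\notin\R$. By Cauchy's existence and uniqueness theorem, solutions with initial data near such a point are analytic on discs of a fixed radius. Therefore $H$ extends analytically across each point of $U$, and $U$ is open. Taking imaginary parts in \eqref{eq:ODEH2} and using \eqref{eq:k}, we obtain
\begin{equation}\label{eq:kprime}
x\,k_\mu'(x)=-k_\mu(x)\left(c+\frac{\sigma(A(x))}{|A(x)-H(x)|^2}\right),\qquad x\in U.
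\end{equation}

We claim that $\sigma(A(x))\ge0$ on $U$. Suppose that $I$ has a finite right endpoint $b$. Since $f(x)/(b-x)$ is integrable, dominated convergence gives $\sigma(z)G'(z)\to0$ as $z\downarrow b$. By \eqref{eq:ODEG}, $F_\mu(z)\to(b-m)/c$. Thus $F_\mu$ maps $(b,\infty)$, with positive derivative, onto $\{x:A(x)>b\}$, and $H$ has real boundary values on that set. A finite left endpoint is treated in the same way. So $A(U)\subset\overline I$, which proves the claim.

\emph{Monotonicity.} By \eqref{eq:kprime}, $k_\mu$ decreases on each component $(x_1,x_2)$ of $U\cap(0,\infty)$. Suppose that $x_1>0$. As $x\downarrow x_1$, the quantity $-\Im H(x)=\pi xk_\mu(x)$ stays bounded away from $0$, and so does $|A(x)-H(x)|$. Then \eqref{eq:ODEH2} gives $|H'|\le C(1+|H|)$, so $H(x)$ has a finite non-real limit. By Cauchy's theorem again, $H$ extends analytically across $x_1$. Hence $x_1\in U$, a contradiction.

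So $U\cap(0,\infty)$ is empty or an interval with left endpoint $0$, and $k_\mu$ is non-increasing on $(0,\infty)$. The same argument shows that it is non-decreasing on $(-\infty,0)$.
\end{proof}

\section{Free selfdecomposability for symmetric Meixner distributions}

For $t>0$, the symmetric Meixner distribution $\rho_t$ has density and characteristic function
\[
f(x)=\frac{4^t}{2\pi\Gamma(2t)}|\Gamma(t+ix)|^2,\qquad
\phi(u)=\cosh(u/2)^{-2t}=4^te^{-tu}(1+e^{-u})^{-2t};
\]
see \cite{BH13}. Put $b_k=t+k-1$ for $k\ge1$. Then $|\Gamma(t+ix)|^2=\Gamma(t)^2\prod_k(1+x^2/b_k^2)^{-1}$, so Corollary \ref{cor:product} already shows that $\rho_t$ is FID for all $t>0$. The formula
\begin{equation}\label{eq:Fourier}
G(z)=-i\int_0^\infty e^{izu}\phi(u)\,\dd u
\end{equation}
continues the Cauchy transform from $\C^+$ to $\{\Im z>-t\}$. In this section $G$ denotes that continuation.

\begin{lem}\label{lem:Meixner}
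Let $z=x-iy$ with $x>0$ and $0<y<t$. If $G(z)\in[0,\infty)$, then $\Im G'(z)>0$.
\end{lem}

\begin{proof}
\emph{The case $t\ge\frac12$.} Let $V=-\log f$ and let $\psi$ be the digamma function. Then
\[
V'(z)=\sum_k\frac{2z}{z^2+b_k^2}=i\psi(t-iz)-i\psi(t+iz).
\]
Integration by parts for $0<\Im z<t$, followed by analytic continuation, gives
\[
G'(z)+V'(z)G(z)=\int_\R\frac{V'(z)-V'(s)}{z-s}f(s)\,\dd s=\sum_k\frac{2}{z^2+b_k^2}\int_\R\frac{b_k^2f(s)}{s^2+b_k^2}\,\dd s
\]
for $|\Im z|<t$. The second equality uses the symmetry of $f$. The last sum has positive imaginary part at $x-iy$. So it suffices to prove $\Im V'(x-iy)\le0$, that is,
\[
D(t-y)\le D(t+y),\qquad\text{where }D(a)=\Re\psi(a+ix).
\]
The harmonic function $\Re\psi'$ is bounded on $\{\Re\zeta\ge\frac12\}$ and equals $\pi^2/(2\cosh^2\pi s)$ at $\frac12+is$. It is therefore positive on that half-plane, and $D$ increases on $[\frac12,\infty)$. This settles the case $t-y\ge\frac12$. For $0<a<\frac12$, the reflection formula gives
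\[
D(1-a)-D(a)=\frac{\pi\sin2\pi a}{\cosh2\pi x-\cos2\pi a}>0.
\]
So if $t-y<\frac12$, then $D(t-y)<D(1-t+y)\le D(t+y)$.

\emph{The case $t<\frac12$.} The function $\phi$ is analytic for $\Re u>0$, satisfies $\phi(u+2\pi i)=e^{-2\pi it}\phi(u)$, and has an integrable singularity at $i\pi$. Its boundary value $\phi(iv)$ is $|\cos(v/2)|^{-2t}$ on $(0,\pi)$ and $e^{-2\pi it}|\cos(v/2)|^{-2t}$ on $(\pi,2\pi)$. Cauchy's theorem on the half-strip $\Re u>0$, $0<\Im u<2\pi$ yields
\[
(1-e^{-2\pi(z+it)})G(z)=\int_0^{2\pi}e^{-zv}\phi(iv)\,\dd v,
\quad\text{that is,}\quad
G(z)=\int_0^\pi\frac{\cosh(zs+i\pi t)}{\sinh(\pi z+i\pi t)}\,\frac{\dd s}{\sin(s/2)^{2t}}.
\]
With the positive factor $W=2|\sinh(\pi z+i\pi t)|^2/\cosh\pi x$, it follows that
\[
W\Im G(z)=\int_0^\pi\left[\frac{\cosh x(\pi+s)}{\cosh\pi x}\sin\bigl(y(\pi-s)\bigr)-\frac{\cosh x(\pi-s)}{\cosh\pi x}\sin\bigl(2\pi t-y(\pi+s)\bigr)\right]\frac{\dd s}{\sin(s/2)^{2t}}.
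\]
Both sines in the bracket are positive. For $x>0$ the first quotient has positive derivative in $x$ and the second has negative derivative. Hence $\partial_x(W\Im G)>0$. At a zero of $\Im G$ this says that $\Im G'>0$.
\end{proof}

\begin{thm}
The distribution $\rho_t$ is FSD for every $t>0$.
\end{thm}

\begin{proof}
Let $0<y<t$. By \eqref{eq:Fourier}, $\Im G(-iy)<0$. Since $\phi(0)=1$ and $\phi'(0)=0$, integration by parts gives $G(z)=1/z+O(|z|^{-3})$ uniformly for $\Im z\ge-y$. So $\Im G(x-iy)>0$ for large $x$. Let $\xi(y)$ be the first positive zero of $x\mapsto\Im G(x-iy)$, and put $w(y)=G(\xi(y)-iy)\in\R$.

Let $\Omega$ be the set of $z$ with $\Im z>-t$ such that $\Im G<0$ on the closed horizontal segment from $z$ to the imaginary axis. It is a domain containing $\C^+\cup\R$. So $Z=Z_{\rho_t}$ satisfies $Z(G(z))=z$ on $\Omega$. By symmetry, $Z$ takes purely imaginary values on the negative imaginary axis. Hence $\Re G$ has no zero on the connected set $\Omega\cap\{\Re z>0\}$, and it is positive there because $G(z)\sim1/z$. Thus $w(y)\ge0$, and Lemma \ref{lem:Meixner} gives $\Im G'(\xi(y)-iy)>0$.

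The zero $\xi(y)$ is therefore simple. The function $\xi$ is lower semicontinuous because $\Omega$ is open, so it is real analytic by the implicit function theorem. Now
\[
w'(y)=G'(\xi(y)-iy)\,(\xi'(y)-i)
\]
is real and non-zero, and $1/w'(y)=-\Im[1/G'(\xi(y)-iy)]>0$. So $w$ is increasing.

As $y\downarrow0$ we have $\xi(y)\to\infty$, since $\R\subset\Omega$, and hence $w(y)\to0$. For the other end, write
\[
G(z)=\frac{4^t}{z+it}+4^ti\int_0^\infty e^{i(z+it)u}\bigl(1-(1+e^{-u})^{-2t}\bigr)\dd u.
\]
The second term is analytic near $-it$ and has positive imaginary part there. So $\Im G(x-it)>0$ for all small $x>0$. It follows that $\xi(y)\to0$ and $w(y)\to\infty$ as $y\uparrow t$. Thus $w$ is an increasing bijection of $(0,t)$ onto $(0,\infty)$.

The local inverse of $G$ at $\xi(y)-iy$ agrees with $Z$ on an open set, so it continues $Z$ analytically across $w(y)$. Consequently $H_{\rho_t}(\zeta)=Z(1/\zeta)$ extends analytically across $(0,\infty)$, and by symmetry across $(-\infty,0)$. The free L\'evy measure is therefore absolutely continuous, and \eqref{eq:k} gives
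\[
k_{\rho_t}(x)=\frac{w^{-1}(1/|x|)}{\pi|x|}.
\]
This function decreases in $|x|$.
\end{proof}

\begin{rem}
Bo\.zejko and Hasebe \cite{BH13} also ask about non-symmetric Meixner distributions, which we do not classify, and about the densities $C\cosh(\pi x)^{-r}$. For the latter they proved free infinite divisibility when $r=1,2$. Corollary \ref{cor:product}, with $b_k=k-\frac12$ and $q_k=r$, gives it for all $r\ge\frac12$. We leave the range $r<\frac12$ open.
\end{rem}

\end{document}
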